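\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{algorithm,algpseudocode,float}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\adh}{\mathrm{adh}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\title{Unbreakable Decomposition from Augmenting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anand, Lee, Li, Long and Saranurak showed that, for every $0<\epsilon\le 1$, an
$(O(k/\epsilon),k)$-unbreakable tree decomposition with adhesion $O(k/\epsilon)$
of an $m$-edge graph can be computed in randomized time
$2^{O(\frac{k}{\epsilon}\log\frac{k}{\epsilon})}m^{1+\epsilon}$.
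We give a short, self-contained proof of their theorem, including logarithmic
depth and subtree unbreakability. Every bag is obtained by repeating a single
randomized step, and the only outside result we use is the augmenting path
method of Ford and Fulkerson.
\end{abstract}

\tableofcontents

\section{Introduction}

Many parameterized algorithms for graph cut problems are dynamic programs over
an \emph{unbreakable decomposition}. A vertex set is
\emph{$(q,k)$-unbreakable} if no vertex cut of size at most $k$ has more than
$q$ of its vertices on both sides. A $(q,k)$-unbreakable decomposition with
\emph{adhesion} $a$ is a tree decomposition whose bags are $(q,k)$-unbreakable
and in which adjacent bags share at most $a$ vertices.

Such decompositions can now be computed very quickly, but the known fast
constructions have long proofs. This paper gives a close-to-linear time
construction whose complete proof takes a few pages.

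\paragraph{History.}
Cygan et al.~\cite{CLP19} introduced the decomposition to solve
\textsc{Minimum Bisection}. Optimal parameters were obtained in \cite{CKL21} by
adapting the improvement step of Bellenbaum and Diestel \cite{BD02}. Anand,
Lee, Li, Long and Saranurak \cite{ALL25} were the first to reach
close-to-linear time. Two stronger results followed: Korhonen \cite{Kor25}
achieved optimal parameters in time $k^{O(k^2)}n+O(m)$, and Anand, Lee, Long
and Saranurak \cite{ALLS26} achieved parameters $O(k)$ in time
$k^{O(k)}m\log^{O(1)}n$. For the weaker edge-cut notion, time
$2^{O(k)}n^{O(1)}$ is also known \cite{AKW26,Kum26}.

\paragraph{Bottleneck.}
Each of the three fast constructions depends on substantial machinery (see
Table~\ref{table:known}). The algorithm of \cite{ALL25} first turns a net into
an unbreakable ``balanced origin''. It then repeatedly identifies all
``carvable'' vertices, using single source mincut covers and almost-linear time
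max-flow \cite{CKL22}. The proof in \cite{Kor25} is a chain of nine main
lemmas. The proof in \cite{ALLS26} keeps the outer framework of \cite{ALL25},
develops a local algorithm for important separators, and applies it in two
elimination stages, the first based on well-linked sets. We prove the main
theorem of \cite{ALL25} without these tools.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $m$ edges, let $k\ge1$, and let $0<\epsilon\le1$. An
$(O(k/\epsilon),k)$-unbreakable decomposition of $G$ with adhesion
$O(k/\epsilon)$ can be computed, with high probability, in time
$2^{O(\frac{k}{\epsilon}\log\frac{k}{\epsilon})}m^{1+\epsilon}$.
\end{theorem}

As in \cite{ALL25}, the decomposition is compact, has depth $O(\log n)$, and
has the subtree unbreakability property (Theorem~\ref{thm:detailed}). Our
contribution is the proof. We do not optimize constants, and we do not recover
the stronger bounds of \cite{Kor25,ALLS26}.

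\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|>{\raggedright\arraybackslash}p{0.27\textwidth}|}
\hline
\textbf{Reference}&\textbf{Time}&\textbf{Unbreakability}&\textbf{Adhesion}&\textbf{Relies on}\\
\hline\hline
\cite{ALL25}&$2^{O(\frac k\epsilon\log\frac k\epsilon)}m^{1+\epsilon}$&$(O(k/\epsilon),k)$&$O(k/\epsilon)$&nets, single source mincuts, almost-linear max-flow\\
\hline
\cite{Kor25}&$k^{O(k^2)}n+O(m)$&$(k,k)$&$k$&sparsifiers, tangles, doubly well-linked separations\\
\hline
\cite{ALLS26}&$k^{O(k)}m\log^{O(1)}n$&$(5k,k)$&$4k$&local important separators, well-linked sets\\
\hline
Theorem~\ref{thm:main}&$2^{O(\frac k\epsilon\log\frac k\epsilon)}m^{1+\epsilon}$&$(O(k/\epsilon),k)$&$O(k/\epsilon)$&augmenting paths\\
\hline
\end{tabular}
\caption{Constructions that run in close-to-linear time or faster.}
\label{table:known}
\end{table}

\paragraph{Ideas from Earlier Work.}
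Our proof is closest to \cite{ALL25}. From it we keep the top-down recursion
and the idea of freezing part of a bag $O(1/\epsilon)$ times. Carving a
terminal set, and locating the cuts by color coding, come from
\cite{BD02,CKL21,ALL25}; see also \cite{KPS24}. Isolating cuts are due to
\cite{LP20,AKT21}, and their vertex version to \cite{LNP21,CQ21}. The way we
count the terminals covered by isolating a random sample is that of Li and
Panigrahi \cite{LP21}. Sending flow to a random vertex is borrowed from local
cut algorithms \cite{FNS20}, and alternating between two notions of balance is
familiar from treewidth approximation \cite{BDD16}. The appendix builds on an
observation that Jiang and Mukhopadhyay \cite{JM23} made in the distributed
setting: when two searches for augmenting paths meet, one of the two flows can
be augmented.

\section{Technical Overview}

Let $h=\lceil 2/\epsilon\rceil$ and $\sigma=hk$. The core task is to find, in a
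vertex-weighted graph, an unbreakable set $T$ such that each component left
after deleting $T$ has at most $\sigma$ neighbors and at most $2/3$ of the
weight. We start with all vertices in $T$. Whenever we find a small mincut
$(L,R)$ that has more terminals in $L$ than vertices in $L\cap R$, we
\emph{carve}: the terminals in $L$ are replaced by $L\cap R$. Three changes to
\cite{ALL25} make the analysis short.

\paragraph{Balance Is an Invariant (Section~\ref{sec:carve}).}
We only carve away sets of weight at most $2/3$. A new component lies inside
the carved set or inside an old component, so $T$ is always balanced and no net
or origin is needed. Since the weights are ours to choose, the same subroutine
shrinks the graph at even depths of the recursion and shrinks the boundary at
odd depths. This removes the unbreakability test on the boundary and the
separate depth reduction.

\paragraph{One Cut at a Time (Section~\ref{sec:sweep}).}
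The set of vertices that could be carved does not change monotonically, and
\cite{ALL25} recomputes it after every update. We never compute it. We put the
current terminals in a \emph{pool} $U$, which only shrinks, and repeatedly
carve whatever a random \emph{sweep} happens to find. For one fixed set $A$
with at most half the weight and at most $k$ neighbors, $|A\cap U|$ decays
geometrically in expectation until it is at most $k$. A union bound then covers
all such $A$. This replaces carvable vertices and mincut covers.

After these sweeps, either few terminals are outside the pool and we freeze the
pool, or many are and $T$ must have shrunk substantially. After at most $h$
freezes every terminal is frozen, and each set $A$ as above contains at most
$hk$ of them.

\paragraph{Only Small Cuts Matter (Appendix~\ref{sec:isolating}).}
A sweep needs one batch of isolating cuts, and only those of size at most
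$\sigma$. These can be found by ordinary augmenting path searches with doubling
budgets.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:bag} constructs one
bag, and Section~\ref{sec:decomp} assembles the decomposition.
Section~\ref{sec:conclusion} ends with two questions.

\section{Preliminaries}\label{sec:prelim}

The input graph $G$ is undirected and, as in \cite{ALL25}, connected. It has
$n\ge2$ vertices and $m$ edges. For a vertex set $A$, $N(A)$ is the set of
vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$. We identify
components with their vertex sets. The notation $\Ot(\cdot)$ hides a factor
$\log^{O(1)}n$ with an absolute exponent. \emph{With high probability} means
with probability at least $1-n^{-c}$, for any constant $c$ chosen in advance.

\paragraph{Vertex Cuts.}
A \emph{cut} of a graph with vertex set $V$ is an ordered pair $(L,R)$ with
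$L\cup R=V$ and no edge from $L\setminus R$ to $R\setminus L$. Its \emph{size}
is $|L\cap R|$ and its \emph{interior} is $L\setminus R$. We allow
$L\setminus R$ and $R\setminus L$ to be empty, which can only strengthen
unbreakability. Write $(L,R)\preceq(L',R')$ if $L\subseteq L'$ and
$R\supseteq R'$. The \emph{meet} $(L\cap L',R\cup R')$ and the \emph{join}
$(L\cup L',R\cap R')$ of two cuts are cuts. Since $|L\cap R|=|L|+|R|-|V|$,
\begin{equation}\label{eq:modular}
\text{size of the meet}+\text{size of the join}=|L\cap R|+|L'\cap R'|.
\end{equation}
For arbitrary, possibly overlapping, sets $S$ and $Z$, an \emph{$S$-$Z$ cut} is
a cut with $S\subseteq L$ and $Z\subseteq R$, and an \emph{$S$-$Z$ mincut} is
one of minimum size. By \eqref{eq:modular}, the meet of two $S$-$Z$ mincuts is
an $S$-$Z$ mincut. So there is a $\preceq$-least one, called the \emph{closest}
mincut.

\paragraph{Unbreakable Decomposition.}
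A set $T$ is \emph{$(q,k)$-unbreakable} in a graph if
$\min\{|L\cap T|,|R\cap T|\}\le q$ for all its cuts $(L,R)$ of size at most
$k$. A \emph{tree decomposition} of $G$ is a rooted tree with a \emph{bag}
$\beta(t)\subseteq V(G)$ at each node $t$, such that each edge lies inside some
bag and the bags containing any given vertex form a nonempty subtree. Let
$\adh(t)$ be the intersection of $\beta(t)$ with the parent bag (empty at the
root). The \emph{adhesion} of the decomposition is $\max_t|\adh(t)|$. Let
$\gamma(t)$ be the union of the bags in the subtree of $t$, and let $G_t$ be
$G[\gamma(t)]$ without the edges inside $\adh(t)$.

\begin{definition}[Unbreakable Decomposition]
A tree decomposition is \emph{$(q,k)$-unbreakable} if all bags are
$(q,k)$-unbreakable in $G$. It has the \emph{subtree unbreakability} property
if each $\beta(t)$ is $(q,k)$-unbreakable in $G_t$. It is \emph{compact} if
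each set $\gamma(t)\setminus\adh(t)$ is connected and has neighborhood
$\adh(t)$.
\end{definition}

The second property implies the first, because a cut of $G$ restricts to a cut
of $G_t$ of no larger size.

\paragraph{Isolating Cuts.}
Given nonempty vertex sets $S_1,\dots,S_r$ and a set $Z$ of \emph{sinks}, let
$Z_i=Z\cup\bigcup_{j\ne i}S_j$. The \emph{isolating cut} $(L_i,R_i)$ of $S_i$
is the closest $S_i$-$Z_i$ mincut.

\begin{lemma}\label{lem:disjoint}
If $i\neq j$, then $L_i\subseteq R_j$. That is, $L_i$ avoids the interior of
$(L_j,R_j)$.
\end{lemma}
\begin{proof}
The pair $(L_i\cap R_j,R_i\cup L_j)$ is an $S_i$-$Z_i$ cut, and
$(L_j\cap R_i,R_j\cup L_i)$ is an $S_j$-$Z_j$ cut. By \eqref{eq:modular} for
$(L_i,R_i)$ and $(R_j,L_j)$, their sizes sum to $|L_i\cap R_i|+|L_j\cap R_j|$.
So both are mincuts, and $L_i\subseteq L_i\cap R_j$ because $(L_i,R_i)$ is
closest.
\end{proof}

The next lemma is proved in Appendix~\ref{sec:isolating}.

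\begin{lemma}\label{lem:isolating}
Let $M$ be the number of vertices and edges plus $\sum_i|S_i|$. Given
$\sigma\ge1$, we can list $L_i$ and $L_i\cap R_i$ for all isolating cuts of
size at most $\sigma$ in deterministic time $2^{O(\sigma)}M\log^{O(1)}M$.
\end{lemma}

\section{Balanced Unbreakable Sets from Random Sweeps}\label{sec:bag}

Fix integers $k\ge1$ and $h\ge2$, and let $\sigma=hk$. Throughout this section
we work in a connected graph $H$ with vertex set $V$, where $2\le|V|\le n$. We
are also given a nonempty set $W\subseteq V$, and the \emph{weight} of
$A\subseteq V$ is $w(A)=|A\cap W|/|W|$. A set $T\subseteq V$ is \emph{good} if
every component $C$ of $H\setminus T$ satisfies $|N(C)|\le\sigma$ and
$w(C)\le2/3$. We call the vertices of $T$ \emph{terminals}.

\begin{theorem}\label{thm:bag}
In time $\sigma^{O(\sigma)}n^{1/h}\cdot\Ot(|E(H)|)$ we can compute a good set
$T$ that, with high probability, is $(\sigma+k,k)$-unbreakable in $H$.
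\end{theorem}

\subsection{Witnesses and Carving}\label{sec:carve}

\begin{definition}[Witnesses and Carving]
A cut $(L,R)$ is a \emph{witness} for a set $S$ if $S\subseteq L$ and
$|L\cap R|\le\min\{\sigma,|S|-1\}$. To \emph{carve} $T$ along $(L,R)$ is to
replace it by $T'=(T\setminus L)\cup(L\cap R)$.
\end{definition}

\begin{lemma}\label{lem:carve}
Let $T$ be good and let $S\subseteq T$. Let $(L,R)$ be an $S$-$Z$ mincut, for
some $Z$, that is a witness for $S$ and has $w(L\setminus R)\le2/3$. Then $T'$
is good, $|T'|<|T|$, and $T\cap R\subseteq T'$.
\end{lemma}
\begin{proof}
We have $|T|-|T'|\ge|S|-|L\cap R|>0$, and $T\cap R\subseteq T'$ is immediate.
Let $C'$ be a component of $H\setminus T'$. If $C'\subseteq L\setminus R$, then
$w(C')\le2/3$ and $N(C')\subseteq L\cap R$.

Otherwise $C'\subseteq R\setminus L$, where $T$ and $T'$ agree. So $C'$ lies in
a component $C$ of $H\setminus T$, and $w(C')\le2/3$. The cut
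$(V\setminus C,N[C])$ has size at most $\sigma$. Its meet with $(L,R)$ is an
$S$-$Z$ cut, and hence has size at least $|L\cap R|$. By \eqref{eq:modular},
the join
\[
\bigl(L\cup(V\setminus C),\;R\cap N[C]\bigr)
\]
has size at most $\sigma$. Its left side contains $T'\supseteq N(C')$. Its
right side contains $N(C')$ because $C'\subseteq(R\setminus L)\cap C$. Thus
$|N(C')|\le\sigma$.
\end{proof}

\subsection{Draining the Pool with a Sweep}\label{sec:sweep}

We maintain a good set $T$ and two disjoint subsets of it, the \emph{frozen}
set $X$ and the \emph{pool} $U$. Algorithm~\ref{alg:sweep} updates $T$ and $U$.
All its random choices are independent.

\begin{algorithm}[H]
\caption{\textsc{Sweep}}\label{alg:sweep}
\begin{algorithmic}[1]
\State Color each terminal red with probability $\sigma^{-2}$, blue with
probability $\sigma^{-2}$, and white otherwise.
\State Call the components of $H$ minus the blue and white terminals
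\emph{clusters}. For a cluster $D$, let $S_D$ be the set of red and blue
terminals in $N[D]$.
\State Pick $j\in\{1,\dots,\lceil\log_2n\rceil+1\}$ uniformly. \emph{Select}
each cluster $D$ with probability $\min\{1/2,\,|D\cap U|/2^j\}$.
\State Pick $s\in\{0,\dots,\sigma\}$ and $z_1,\dots,z_\sigma\in W$ uniformly.
Let $Z=X\cup\{z_1,\dots,z_s\}$.
\State Apply Lemma~\ref{lem:isolating} to the sets $S_D$ of the selected
clusters, with sinks $Z$.
\For{each selected $D$ whose isolating cut $(L,R)$ is a witness for $S_D$ with
$w(L\setminus R)\le2/3$}
\State Carve $T$ along $(L,R)$, and set $U\gets U\setminus L$.
\EndFor
\end{algorithmic}
\end{algorithm}

The right side of each isolating cut contains $X$ and the sets $S_D$ of all
other selected clusters. These vertices therefore remain terminals when we
carve along it, and Lemma~\ref{lem:carve} applies to each carving in turn. So
$T$ stays good and still contains $X$ and $U$. Clusters are disjoint, so
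$\sum_D|S_D|=O(|E(H)|)$, and a sweep takes time $2^{O(\sigma)}\Ot(|E(H)|)$.

The following lemma is the heart of the proof.

\begin{lemma}\label{lem:sweep}
There is $\delta=\sigma^{-O(\sigma)}/\log n$ with the following property. Let
$A\subseteq V\setminus X$ satisfy $w(A)\le1/2$ and $|N(A)|\le\sigma$. Then a
sweep decreases $|A\cap U|$ by at least
$\delta\,(|A\cap U|-|N(A)\setminus T|)$ in expectation.
\end{lemma}

Fix such an $A$. In the lemma and its proof, $T$ and $U$ denote the sets before
the sweep. Call a cluster $D$ \emph{trapped} if $D\cap T\subseteq A$ and $S_D$
has a witness whose interior lies in $A$. This depends only on the coloring.

\begin{claim}\label{claim:color}
With at most $|N(A)\setminus T|$ exceptions, each terminal in $A$ lies in a
trapped cluster with probability at least $\sigma^{-4\sigma-2}/16$.
\end{claim}
\begin{proof}
Consider the components $P$ of $H\setminus(T\setminus A)$. The sets $P\cap T$
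partition $A\cap T$, and the sets $P\cap N(A)$ partition $N(A)\setminus T$. The
exceptions are the terminals in components with $|P\cap T|\le|P\cap N(A)|$.

Let $v$ be a terminal in a component $P$ with $|P\cap T|>|P\cap N(A)|$, and let
$A'=A\cap P$. This is a union of components of $H[A]$, so
$N(A')\subseteq N(A)$. The non-terminals of $N(A')$ lie in $P$, and its
terminals lie in $N(P)$. Since $A'\cap T=P\cap T$, we get
\begin{equation}\label{eq:rich}
|N(A')|\le\sigma\qquad\text{and}\qquad|N(A')|<|N[A']\cap T|.
\end{equation}

Next we show $|N(P)|\le\sigma^2$. Each $y\in N(P)$ is a terminal outside $A$.
Walk from $y$ through $P$ towards $v$, and stop at the first terminal after
$y$. That terminal is in $A$, so the walk visits some $x\in N(A)$ before it.
Either $x=y$, or $x$ is a non-terminal and $y$ is a neighbor of the component
of $H\setminus T$ containing $x$. As $T$ is good, each $x\in N(A)$ accounts for
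at most $\sigma$ vertices $y$.

Grow a connected set $Q\subseteq P$ from $v$, one vertex at a time, until it
has $\sigma+1$ terminals or equals $P$. Consider the event that $Q\cap T$ is
red, $N(A')\cap T$ is blue, and the rest of $N(P)$ is white. Since
$\sigma\ge2$, its probability is at least
\[
(\sigma^{-2})^{2\sigma+1}(1-2\sigma^{-2})^{\sigma^2}\ge\sigma^{-4\sigma-2}/16 .
\]
In this event, the cluster $D$ of $v$ satisfies $Q\subseteq D\subseteq P$ and
$S_D\subseteq N[A']\cap T$. Moreover, either $|S_D|>\sigma$, or $D=P$ and
$S_D=N[A']\cap T$. In both cases \eqref{eq:rich} shows that
$(N[A'],V\setminus A')$ is a witness for $S_D$. So $D$ is trapped.
\end{proof}

Now fix the coloring. For each trapped cluster $D$ that meets $U$, choose a
$\preceq$-minimal cut $(L_D,R_D)$ among the witnesses for $S_D$ with interior
in $A$, and let
\[
U_D=U\cap\bigl(D\cup(L_D\setminus R_D)\bigr)\subseteq A\cap L_D .
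\]
Say that $D$ \emph{succeeds} if it is selected, the sweep carves along its
isolating cut $(L,R)$, and $(L_D,R_D)\preceq(L,R)$. In that case all of $U_D$
leaves the pool.

\begin{claim}\label{claim:succeed}
Each such $D$ succeeds with probability at least
$\dfrac{2^{-O(\sigma)}}{\log n}\cdot\dfrac{|D\cap U|}{|U_D|}$.
\end{claim}
\begin{proof}
\underline{Selection.}
With probability $\Omega(1/\log n)$ we have $2|U_D|\le2^j<4|U_D|$. Given this,
$D$ is selected with probability at least $|D\cap U|/(4|U_D|)$. Any other
cluster that meets $L_D$ either meets $L_D\cap R_D$ or lies in
$L_D\setminus R_D$. There are at most $\sigma$ clusters of the first kind, each
selected with probability at most $1/2$. The selection probabilities of those
of the second kind sum to at most $|U_D|/2^j\le1/2$. So with probability at
least $2^{-\sigma-1}$, no cluster of either kind is selected.

Fix a selection for which all this holds, and let $Y$ be the union of $X$ and
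the sets $S_{D'}$ of the other selected clusters. Each such $D'$ avoids $L_D$,
so $N[D']\subseteq R_D$. Also $X\subseteq V\setminus A\subseteq R_D$. Hence
$(L_D,R_D)$ is an $S_D$-$Y$ cut.

\smallskip\noindent\underline{Sinks.}
Add $z_1,z_2,\dots$ to $Y$ one at a time, for as long as the closest $S_D$-$Y$
mincut $(L,R)$ has $w(L\setminus R)>2/3$. Since $w(A)\le1/2$, each added vertex
lies in $(L\setminus R)\setminus A$ with probability at least $1/6$. When it
does, two things hold.
\begin{itemize}
\item $(L_D,R_D)$ remains an $S_D$-$Y$ cut, so the mincut size stays at most
$\sigma$.
\item The mincut size increases, because the right side of every previous
mincut is contained in $R$ and so misses the added vertex.
\end{itemize}
Thus there cannot be $\sigma+1$ such additions. With probability at least
$6^{-\sigma}$, the process therefore stops after at most $\sigma$ additions,
all outside $A$. With probability $1/(\sigma+1)$, the number of additions is
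$s$. Then the final $(L,R)$ is the isolating cut of $S_D$. Its interior has
weight at most $2/3$ and its size is at most $|L_D\cap R_D|$, so the sweep
carves along it.

\smallskip\noindent\underline{Containment.}
The join of $(L,R)$ and $(L_D,R_D)$ is an $S_D$-$Y$ cut, so it has size at
least $|L\cap R|$. By \eqref{eq:modular}, their meet has size at most
$|L_D\cap R_D|$. The meet is then a witness for $S_D$ with interior in $A$, and
by minimality it equals $(L_D,R_D)$. That is, $(L_D,R_D)\preceq(L,R)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
If distinct clusters $D$ and $D'$ both succeed, then Lemma~\ref{lem:disjoint}
gives $L_D\subseteq R_{D'}$ and $L_{D'}\subseteq R_D$. As $D\cap D'=\emptyset$,
the sets $U_D$ and $U_{D'}$ are disjoint. So, given the coloring, the expected
decrease of $|A\cap U|$ is at least
\[
\sum_D\Pr[D\text{ succeeds}]\cdot|U_D|\;\ge\;
\frac{2^{-O(\sigma)}}{\log n}\sum_{D\text{ trapped}}|D\cap U|
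\]
by Claim~\ref{claim:succeed}. By Claim~\ref{claim:color}, the expectation of
the last sum over the coloring is at least
$(|A\cap U|-|N(A)\setminus T|)\cdot\sigma^{-4\sigma-2}/16$.
\end{proof}

\subsection{The Algorithm for One Bag: Proof of Theorem~\ref{thm:bag}}

Algorithm~\ref{alg:bag} computes the set $T$. We call an iteration of its while
loop a \emph{phase}. Each phase has $\rho=\Theta(k^2\delta^{-1}\log n)$ sweeps,
with a sufficiently large hidden constant.

\begin{algorithm}[H]
\caption{Computing one bag}\label{alg:bag}
\begin{algorithmic}[1]
\State $T\gets V$ and $X\gets\emptyset$
\While{$T\ne X$}
\State $U\gets T\setminus X$ and $a\gets|U|$
\State Run \textsc{Sweep} $\rho$ times.
\If{$|T\setminus(X\cup U)|<a\,n^{-1/h}$}
\State $X\gets X\cup U$ \Comment{freeze the pool}
\EndIf
\EndWhile
\State \Return $T$
\end{algorithmic}
\end{algorithm}

Call a set $A\subseteq V$ a \emph{target} if $w(A)\le1/2$ and $|N(A)|\le k$.

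\begin{lemma}\label{lem:phase}
Suppose that $|A\cap X|\le\sigma-k$ for every target $A$ at the start of a
phase. Then with high probability, $|A\cap U|\le k$ for every target $A$ after
the sweeps of that phase.
\end{lemma}
\begin{proof}
Fix a target $A$. The neighbors of $A\setminus X$ lie in $N(A)\cup(A\cap X)$.
There are at most $\sigma$ of them and, since $X\subseteq T$ at all times, at
most $k$ are non-terminals. Let $\Phi=|A\cap U|$ if this number exceeds $k$,
and let $\Phi=0$ otherwise. When $\Phi>0$, Lemma~\ref{lem:sweep} for
$A\setminus X$ shows that a sweep decreases $\Phi$ by at least
$\delta(\Phi-k)\ge\delta\Phi/(k+1)$ in expectation. Once $\Phi=0$, it stays so.
After $\rho$ sweeps, therefore,
\[
\Pr\bigl[|A\cap U|>k\bigr]\le\mathbb{E}[\Phi]\le n\,e^{-\delta\rho/(k+1)}.
\]
If a target $A$ contains more than $k$ pool vertices, then so does some union
of at most $k+1$ components of $H[A]$. Such a union is again a target, and it
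is determined by its neighborhood and one vertex from each component. So a
union bound over at most $(n+1)^{2k+1}$ targets finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bag}]
\underline{Running time.}
The quantity $|T\setminus X|$ starts at $|V|\le n$ and never increases. A phase
that freezes multiplies it by less than $n^{-1/h}$, so the algorithm stops at
the latest upon the $h$-th freeze. The set $T\setminus(X\cup U)$ is empty
before the sweeps of a phase, and a carving adds at most $\sigma$ vertices to
it. So a phase that does not freeze performs at least $a\,n^{-1/h}/\sigma$
carvings. Each carving decreases $|T|$, so such a phase multiplies
$|T\setminus X|$ by at most $1-n^{-1/h}/\sigma$. Hence there are
$O(\sigma n^{1/h}\log n)$ phases, each taking time
$\rho\cdot2^{O(\sigma)}\Ot(|E(H)|)=\sigma^{O(\sigma)}\Ot(|E(H)|)$.

\smallskip\noindent\underline{Correctness.}
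The set $V$ is good, so $T$ is always good. Every phase decreases
$|T\setminus X|$, so there are at most $n$ phases, and with high probability no
application of Lemma~\ref{lem:phase} fails. Then, by induction on $i\le h$,
every target contains at most $ik$ vertices of $X$ after $i$ freezes. Indeed, a
phase only starts when $i\le h-1$, and then $ik\le\sigma-k$ as the lemma
requires. At the end $T=X$, so every target contains at most $\sigma$
terminals. For any cut $(L,R)$ of size at most $k$, one of $L\setminus R$ and
$R\setminus L$ is a target. Thus $\min\{|L\cap T|,|R\cap T|\}\le\sigma+k$.
\end{proof}

\section{The Decomposition Algorithm}\label{sec:decomp}

We now prove the following detailed form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:detailed}
Let $k\ge1$, $0<\epsilon\le1$, and $\sigma=\lceil2/\epsilon\rceil k$. In time
$2^{O(\frac k\epsilon\log\frac k\epsilon)}m^{1+\epsilon}$ we can compute a tree
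decomposition of $G$ with the following properties.
\begin{itemize}
\item With high probability, it is $(7\sigma+k,k)$-unbreakable and has the
subtree unbreakability property.
\item It is compact, and has adhesion at most $6\sigma$ and depth $O(\log n)$.
\item It has at most $2n$ nodes and total bag size $O(\sigma n)$.
\end{itemize}
\end{theorem}

\begin{proof}
Each node corresponds to a nonempty connected set $C\subseteq V(G)$. The root,
at depth $0$, corresponds to $V(G)$. At the node for $C$, let $B=N_G(C)$, and
let $H_C$ be the connected graph on $C\cup B$ formed by the edges of $G$ with
an endpoint in $C$.
\begin{enumerate}
\item Let $W=C$ if the depth is even, and $W=B$ if it is odd.
\item Obtain $T$ from Theorem~\ref{thm:bag} for $H_C$ and $W$, with
$h=\lceil2/\epsilon\rceil$.
\item Take $B\cup T$ as the bag, and create a child for each component of
$G[C\setminus T]$.
\end{enumerate}
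At even depth $T$ meets $C$, since $C$ is connected and has weight $1$. In
particular $C\ne V(G)$ below the root, so $B\neq\emptyset$ there and $W$ is
always nonempty.

\medskip\noindent\underline{Validity and compactness.}
By induction from the leaves, the subtree for $C$ is a tree decomposition of
$H_C$ whose root bag contains $B$. Indeed, an edge of $H_C$ lies inside
$B\cup T$ or belongs to $H_{C'}$ for a child $C'$. A vertex outside $B\cup T$
occurs in the subtree of exactly one child. A vertex of $B\cup T$ occurs in the
subtree of a child $C'$ only if it is in $N_G(C')$, and then it is in the bag
of $C'$. For the node $t$ of $C$ we thus have $\gamma(t)=C\cup B$, $\adh(t)=B$
and $G_t=H_C$. This gives compactness.

\medskip\noindent\underline{Adhesion and depth.}
A child $C'$ lies in a component $\widehat C$ of $H_C\setminus T$. Each
neighbor of $C'$ is a neighbor of $\widehat C$ in $H_C$ or lies in
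$B\cap\widehat C$. Since $T$ is good,
\[
\begin{array}{ll}
|N_G(C')|\le\sigma+|B|\quad\text{and}\quad|C'|\le\tfrac23|C|&\quad\text{if $C$ has even depth},\\[3pt]
|N_G(C')|\le\sigma+\tfrac23|B|&\quad\text{if $C$ has odd depth}.
\end{array}
\]
So the depth is $O(\log n)$, and by induction $|B|\le5\sigma$ at even depths
and $|B|\le6\sigma$ at odd depths.

\medskip\noindent\underline{Size.}
The sets $T\cap C$ of different nodes are disjoint. A node with
$T\cap C=\emptyset$ has odd depth and exactly one child, for which this set is
nonempty. So there are at most $2n$ nodes, and the total bag size is at most
$n+12\sigma n$.

\medskip\noindent\underline{Unbreakability.}
With high probability, every $T$ is $(\sigma+k,k)$-unbreakable in its graph
$H_C=G_t$. Then $B\cup T$ is $(7\sigma+k,k)$-unbreakable in $G_t$, and hence in
$G$.

\medskip\noindent\underline{Running time.}
The graphs $H_C$ at any one depth are edge-disjoint, so the total time is
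$\sigma^{O(\sigma)}mn^{\epsilon/2}\log^{O(1)}n$. The stated bound follows from
$\sigma\le3k/\epsilon$, $n\le m+1$, and
$\log^{O(1)}n\le(2/\epsilon)^{O(1)}n^{\epsilon/2}$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:conclusion}

We have obtained close-to-linear time unbreakable decomposition by repeating
one randomized carving step. We leave two questions about this approach.
\begin{enumerate}
\item The dependence on $\epsilon$ comes entirely from freezing. Do
$k^{O(k)}\log^{O(1)}n$ sweeps, perhaps with a different selection rule, already
give an $(O(k),k)$-unbreakable set? This would yield a comparably short proof
of the bounds in \cite{ALLS26}, up to constant factors in the parameters.
\item Can the sweep be derandomized without making its analysis much longer?
\end{enumerate}

\appendix

\section{Small Isolating Cuts}\label{sec:isolating}

We first recall the augmenting path method for vertex-disjoint $S$-$Z$ paths.
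Each vertex $v$ becomes an arc $v^{\vin}\to v^{\vout}$ of capacity $1$. Arcs of
infinite capacity go from $u^{\vout}$ to $v^{\vin}$ whenever $u$ and $v$ are
adjacent, from the source to $v^{\vin}$ for $v\in S$, and from $v^{\vout}$ to
the sink for $v\in Z$. Given a family of disjoint $S$-$Z$ paths, a
\emph{search} explores the residual network from the source, examining one arc
per \emph{step}. It \emph{owns} $v$ once it has reached $v^{\vout}$. If it
reaches the sink, the family can be augmented by one path. Otherwise the family
is maximum, and the completed search gives the closest mincut $(L,R)$: the set
$L$ consists of the vertices whose in-copy was reached, and $L\setminus R$ of
the owned vertices.

An out-copy has at most $\deg(v)+2$ outgoing residual arcs. An in-copy has
exactly one, and is entered only from the source or an out-copy. So at any
moment, the number of steps a search has made is at most
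\begin{equation}\label{eq:steps}
2|S|+2\sum_{v\text{ owned}}(\deg(v)+2).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:isolating}]
For each $i$ we keep a family $\mathcal P_i$ of disjoint $S_i$-$Z_i$ paths,
initially empty. Index $i$ is \emph{finished} when a search for it completes
without reaching the sink, which gives its isolating cut, or when
$|\mathcal P_i|=\sigma+1$, which shows that this cut is too large.

We work in rounds with budgets $\nu=1,2,4,\dots$. In a round, each unfinished
index starts a search, which \emph{pauses} if it has not ended after $\nu$
steps. A search that reaches the sink augments its family. Whenever a family is
augmented, its search is discarded and, unless the index is now finished,
restarted.

\medskip\noindent\underline{Collisions.}
Two paused searches $i\neq j$ \emph{collide} if $|\mathcal P_i|=|\mathcal P_j|$
and they own a common vertex $x$. In that case, let $F$ be the subgraph formed
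by $\mathcal P_i$, $\mathcal P_j$ and the two search paths to $x^{\vout}$, and
restrict $Z,S_1,\dots,S_r$ to $V(F)$. If both families were maximum in $F$,
then $x$ would be in the interior of two isolating cuts of $F$, contrary to
Lemma~\ref{lem:disjoint}. So one of the two families can be augmented inside
$F$, and we do so, in time linear in the size of $F$. The round ends when the
searches of all unfinished indices are paused and no two collide.

\medskip\noindent\underline{Running time.}
A family of $f$ paths always has at most $4^f\nu$ vertices. Indeed, after an
augmentation of either kind, the new family of $f+1$ paths has at most
$2\cdot4^f\nu+2\nu\le4^{f+1}\nu$ vertices. (This is why collisions require
equally many paths.) Each index is augmented at most $\sigma+1$ times, so a
round costs $2^{O(\sigma)}\nu$ operations per index that is unfinished at its
start. The first round thus costs $2^{O(\sigma)}M$.

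At the end of a round, the paused searches with any given number of paths own
disjoint sets. By \eqref{eq:steps} they have made $O(M)$ steps in total, and
each has made $\nu$. So only $O(\sigma M/\nu)$ indices remain unfinished.
Consequently every later round also costs $2^{O(\sigma)}M$, and there are
$O(\log(\sigma M))$ rounds.

Each operation takes $O(\log M)$ time if the sets $S_i$, the families and the
visited vertices are stored in balanced search trees. To test whether
$v\in Z_i$, we precompute how many of $Z,S_1,\dots,S_r$ contain $v$. To detect
collisions, we record for each pair $(f,v)$ the paused searches with $f$ paths
that own $v$, and keep the set of pairs with at least two entries.
\end{proof}

\end{document}
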